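# Linear size bounds for free loci and factorization of noncommutative polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helton, Klep and Volčič proved that a noncommutative matrix polynomial $f$ is an atom if and only if its determinant at generic $n\times n$ matrices is irreducible for all large $n$. The threshold coming from their work is at least exponential in the size $d$ of a linearization of $f$. This article shows that any single $n\ge 2d$ suffices, in every characteristic. If $f$ is invertible at a scalar point, then any $n\ge d-1$ suffices, and this bound is optimal for every $d\ge3$. A determinantal Nullstellensatz at one matrix size follows. We also lower the Derksen–Makam bound for invertibility of a full pencil from $d-1$ to $d/2$, and obtain a quadratic degree bound for separating matrix semi-invariants.

## 1. Introduction

A noncommutative polynomial can be evaluated at matrices of every size, and the tuples where its value is singular form its free locus. Helton, Klep and Volčič related this object to Cohn's factorization theory [Coh]. In characteristic $0$ they showed that $f$ is an atom exactly when its determinant at generic $n\times n$ matrices is eventually irreducible. This was done first for $f$ invertible at a scalar point [HKV18], and then in general [HKV22, Theorem 2.9]. Their Singulärstellensatz [HKV22, Theorem 2.12] rests on it.

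It remains to say how large $n$ has to be. The threshold in [HKV18, Section 3.2] is exponential in the size of a linearization. The paper [HKV22] reduces to that case by ampliation and states no threshold, and we know of no later improvement. A dimension count gives a quadratic threshold (Lemma 2.4). Here we prove a linear one, and we determine the exact threshold in the setting of [HKV18].

### 1.1. Main results

Let $k$ be an algebraically closed field of any characteristic, and let $k\langle x\rangle$ be the free algebra on $x=(x_1,\dots,x_g)$. We use the following terms for a square matrix $f$ over $k\langle x\rangle$.

- It is **full** if it does not factor through a smaller size.
- It is an **atom** if it is full, not invertible, and not a product of two non-invertible square matrices.
- It is **stably associated** to $h$ if $h\oplus I=P(f\oplus I)Q$ for invertible $P,Q$ over $k\langle x\rangle$ and identity matrices of suitable sizes.
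- It is **regular** if $\det f(\alpha)\ne0$ for some $\alpha\in k^g$.

A **linearization** of $f$ is a pencil $L=A_0+\sum_jA_jx_j$ stably associated to $f$. By Higman's trick, a $\delta\times\delta$ matrix has a linearization of size $\delta+\sum(|w|-1)$, summed over the nonconstant monomials $w$ in its entries. Let $\Omega^n$ be a $g$-tuple of generic $n\times n$ matrices, and put
$$\mathscr Z_n(f)=\{X\in M_n(k)^g:\det f(X)=0\}.$$

#### 1.1.1. Irreducibility

**Theorem 5.1.** *Let $f$ be a full matrix polynomial with a linearization of size $d$. Suppose $n\ge1$ satisfies one of the following:*

*(a) $n\ge 2d$;*

*(b) $n=p+1$ or $n\ge p+1+d/2$, for some prime $p>d$;*

*(c) $n\ge d-1$, and $f$ is regular.*

*Then every atomic factor of $f$ has irreducible determinant at $\Omega^n$. In particular, $f$ is an atom if and only if $\det f(\Omega^n)$ is irreducible.*

For each $d\ge3$, Example 3.3 gives a regular atom of size $d$ whose determinant is reducible for all $n\le d-2$. So (c) is optimal. By (b) and the prime number theorem, the optimal threshold for arbitrary atoms lies between $d-1$ and $(\frac32+o(1))d$. We do not know whether it equals $d-1$.

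#### 1.1.2. A Nullstellensatz at one size

**Theorem 5.3** (Singulärstellensatz). *Let $f,h$ be full matrix polynomials with linearizations of size at most $d$. Fix $n\ge2d$, or $n\ge d$ if $f$ and $h$ are regular. Then $\mathscr Z_n(f)\subseteq\mathscr Z_n(h)$ if and only if every atomic factor of $f$ is stably associated to an atomic factor of $h$.*

#### 1.1.3. Matrix semi-invariants

Derksen and Makam [DM17, Theorem 1.8] showed that a full pencil of size $d$ is invertible at $\Omega^n$ for $n\ge d-1$. Iwamasa [Iwa26] recently gave a bound in terms of the ranks of the coefficients, which recovers $d-1$ for general pencils. We halve this bound.

**Theorem 4.2.** *If $L$ is a full pencil of size $d$, then $\det L(\Omega^n)\neq0$ for all $n\ge d/2$.*

Corollary 5.4 shows that the invariants of degree at most $d(2d+1)$ are separating for the left-right action of $\mathrm{SL}_d\times\mathrm{SL}_d$ on matrix tuples. The bounds in [DM20] are at least cubic in $d$.

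#### 1.1.4. Methods

Section 2 reduces irreducibility to a statement about kernel vectors of a pencil. For regular pencils we prove that statement on Hessenberg matrices (Section 3). In general (Section 4), its failure would split a division algebra of prime degree over a field of small transcendence degree, which a theorem of Karpenko [Kar13] forbids. The use of division algebras to control ranks of pencils comes from [IQS17, DM17], and a related descent to the center appears in [Iwa26]. The irreducibility theorems of [HKV18, HKV22] are not used.

## 2. Linear pencils and their kernels

In this section we pass from matrix polynomials to indecomposable pencils. We then give the criterion for irreducibility used in the rest of the paper.

### 2.1. Linearization

For a pencil $L=A_0+\sum_jA_jx_j$ of size $d$, let $\mathcal A=\operatorname{span}(A_0,\dots,A_g)$. Following [HKV22], we call $L\ne0$ **indecomposable** if no $PLQ$ with $P,Q\in\mathrm{GL}_d(k)$ has a $d'\times d''$ zero block with $d',d''>0$ and $d'+d''=d$. Equivalently, $\mathcal A\neq0$ and
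$$\dim\mathcal AV>\dim V\qquad\text{for every subspace }0\ne V\ne k^d.\tag{2.1}$$
In particular $\mathcal Ak^d=k^d$. Indecomposability is preserved by transposition. Also, (2.1) persists over field extensions, since the subspaces violating it form closed subsets of Grassmannians without $k$-points.

Stably associated matrices have proportional determinants at $\Omega^n$, because an invertible matrix over $k\langle x\rangle$ has a nonzero constant determinant there.

**Lemma 2.1.** *Let $f$ be full with a linearization of size $d$. Then each atomic factor of $f$ is stably associated to a nonconstant indecomposable pencil of size at most $d$. This pencil is regular if $f$ is.*

*Proof.* The linearization is full. Constant row and column operations make it block triangular with indecomposable diagonal blocks $L_i$. So it is a product of invertible matrices and the matrices $I\oplus L_i\oplus I$.

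A constant $L_i$ has size $1$ and is invertible. If $L_i$ is nonconstant, then no nontrivial combination of its rows or of its columns is constant. Indeed, in size $e>1$ a constant row or column yields a zero block of size $1\times(e-1)$ or $(e-1)\times1$. An indecomposable pencil with this property is an atom [Coh, Theorem 5.8.8].

Up to order and stable association, the atomic factors of a full matrix depend only on its stable association class [Coh, Section 3.2]. This gives the first claim, and the second follows by taking determinants at scalar points. ∎

### 2.2. Degenerate kernel vectors

It is convenient to homogenize. For $X\in M_n(k)^{g+1}$ put $L[X]=\sum_{j=0}^gA_j\otimes X_j$. Let $\Xi=\Xi^n$ be a generic $(g+1)$-tuple of size $n$, and let
$$D_n(L)=\det L[\Xi]=(\det\Xi_0)^d\,\det L(\Xi_0^{-1}\Xi_1,\dots,\Xi_0^{-1}\Xi_g).\tag{2.2}$$
We identify $k^d\otimes k^n$ with the $d\times n$ matrices $v=(v_1\ \cdots\ v_n)$, so that $L[X]v=\sum_jA_jvX_j^{\rm t}$. Let $V(v)$ be the column space of $v$.

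By the $i$th row of $X$ we mean the $i$th rows of all the $X_j$. For fixed $v$, the $i$th column of $L[X]v$ depends only on this row, and ranges over all of $\mathcal AV(v)$. Hence
$$\{L[X]v: X\in M_n(k)^{g+1}\}=\mathcal AV(v)\otimes k^n.\tag{2.3}$$

Call $v\neq0$ **degenerate** if $\mathcal AV(v)\ne k^d$. Let $\mathcal B_n(L)$ be the set of $X$ such that $\ker L[X]$ contains a degenerate vector. It is closed, since degenerate vectors form a closed subset of $\mathbb P(k^{d\times n})$.

Put $N=(g+1)n^2$ and
$$\mathcal I=\{(X,[v]): L[X]v=0,\ v\text{ nondegenerate}\}.$$
By (2.3), $\mathcal I$ is a vector bundle of rank $N-dn$ over an open subset of $\mathbb P^{dn-1}$. So $\mathcal I$ is empty or irreducible of dimension $N-1$. Its fiber over $X$ is open in $\mathbb P(\ker L[X])$.

In the next three lemmas $L$ is indecomposable of size $d$.

**Lemma 2.2.** *If $\operatorname{codim}\mathcal B_n(L)\ge2$, then $D_n(L)$ is irreducible. At a general zero $X$ of $D_n(L)$, the kernel of $L[X]$ is spanned by one matrix $v$, which has rank $d$ if $n\ge d$.*

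*Proof.* The zero set of $D_n(L)$ is the union of $\mathcal B_n(L)$ and the image of $\mathcal I$. Hence $D_n(L)\neq0$, and its zero set is the closure of the image of $\mathcal I$. This set is therefore irreducible, and $\mathcal I$ maps to it with finite general fibers.

So at a general zero $X$ the kernel is spanned by a nondegenerate $v$. Let $u$ span the left kernel. Up to a nonzero scalar, the differential of $D_n(L)$ at $X$ is
$$X'\mapsto\operatorname{tr}(u^{\rm t}L[X']v).\tag{2.4}$$
It is nonzero by (2.3), so $D_n(L)$ is not a proper power and is irreducible. For $n\ge d$, the condition $\operatorname{rk}v=d$ defines a nonempty open subset of $\mathcal I$. ∎

**Lemma 2.3.** *Suppose $D_n(L)\ne0$ and $\operatorname{codim}\mathcal B_n(L)<2$. Then $\mathcal B_n(L)$ contains an irreducible hypersurface $\mathcal H=\{q=0\}$, where $q$ is an irreducible polynomial that is homogeneous of degree $1\le a\le d$ in the last row of $X$. At a general point of $\mathcal H$, all nonzero kernel vectors are degenerate.*

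*Proof.* Let $\mathcal H$ be a component of $\mathcal B_n(L)$ of codimension $1$. The connected group $\mathrm{GL}_n(k)$ acts by $X_j\mapsto\sigma X_j$ and preserves $\mathcal B_n(L)$, so it preserves $\mathcal H$. Thus $q(\sigma X)=(\det\sigma)^aq(X)$ for some $a$.

Scalar $\sigma$ show that $a\ge1$, and diagonal $\sigma$ show that $a$ is the degree of $q$ in each row. Since $q$ divides $D_n(L)$, we have $a\le d$.

The points where the kernel has dimension at least $2$ and contains a nondegenerate vector form a set of dimension at most $\dim\mathcal I-1\le N-2$. The last claim follows. ∎

**Lemma 2.4.** *If $n>d^2/4$, then $\operatorname{codim}\mathcal B_n(L)\ge2$.*

*Proof.* A degenerate $v$ has rank $r$ with $0<r<d$. By (2.1) and (2.3), the equation $L[X]v=0$ imposes at least $(r+1)n$ conditions on $X$. So the pairs $(X,[v])$ with $L[X]v=0$ and $\operatorname{rk}v=r$ form a set of dimension at most
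$$r(d+n-r)-1+N-(r+1)n=N-1+r(d-r)-n\le N-2.\qquad∎$$

## 3. Regular pencils

This section gives the optimal bound for regular pencils. The first lemma belongs to the theory of locally linearly dependent operators [BŠ99]; we include a direct proof.

**Lemma 3.1.** *Let $L$ be indecomposable of size $d\ge3$ with $I\in\mathcal A$. Then $\dim\mathcal Az\ge3$ for some $z\in k^d$.*

*Proof.* Otherwise $\dim\mathcal Az=2$ for all $z\ne0$, by (2.1). Let $A\in\mathcal A$ be nonscalar with an eigenvector $z_0$, and choose $B\in\mathcal A$ with $Bz_0\notin kz_0$.

Near $z_0$ we have $Az=\alpha(z)z+\beta(z)Bz$ with regular functions $\alpha,\beta$, and the eigenvectors of $A$ are the zeros of $\beta$. Thus every eigenspace of $A$ is a hyperplane. Since $d\ge3$, two hyperplanes meet nontrivially, so $A$ has just one eigenvalue. Hence singular elements of $\mathcal A$ have rank at most $1$.

A sum of two singular elements has rank at most $2<d$, so it is singular. The singular elements therefore form a nonzero linear space of matrices of rank at most $1$, and together with $I$ they span $\mathcal A$. The nonzero members of such a space share their kernel or their range. This subspace is $\mathcal A$-invariant, contradicting (2.1). ∎

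**Proposition 3.2.** *If $L$ is regular and indecomposable of size $d$, and $n\ge d-1$, then $\operatorname{codim}\mathcal B_n(L)\ge2$.*

*Proof.* For $d\le2$ there are no degenerate vectors, so let $d\ge3$. After multiplying $L$ on the left by an invertible matrix we can assume $I\in\mathcal A$.

We choose $T_{il}\in\mathcal A$ for $1\le l\le i<n$ recursively. Put $\Phi_1=I$ and $\Phi_{i+1}=\sum_{l\le i}T_{il}\Phi_l$, and define
$$W_i(z)=\sum_{l\le i}\mathcal A\Phi_lz,\qquad S_{i,m}=\{z\ne0:\dim W_i(z)=m\}.$$
The sets $S_{i,m}\subseteq k^d$ are locally closed cones, and are empty for $m<2$. We claim that the choices can be made so that
$$\operatorname{codim}S_{i,m}\ge i+2-m\qquad\text{for all } m<d.\tag{3.1}$$

For $i=1$ this is Lemma 3.1. Assume it holds for $i$. Then
$$S_{i+1,m}\subseteq\bigcup_{m'<m}S_{i,m'}\ \cup\ \{z\in S_{i,m}:\mathcal A\Phi_{i+1}z\subseteq W_i(z)\}.$$
The sets $S_{i,m'}$ have codimension at least $i+3-m$, and the last set is closed in $S_{i,m}$.

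Fix $z\in S_{i,m}$. As $(T_{il})_l$ varies, $\Phi_{i+1}z$ ranges over $W_i(z)$, which is not $\mathcal A$-invariant by (2.1). So the $(T_{il})_l$ with $\mathcal A\Phi_{i+1}z\subseteq W_i(z)$ form a proper subspace of $\mathcal A^i$. Pick one $z$ in each irreducible component of each $S_{i,m}$ with $m<d$, and take $(T_{il})_l$ outside these finitely many subspaces. Then (3.1) holds for $i+1$.

Now fix the first $n-1$ rows of $X$ so that the first $n-1$ columns of $L[X]v=0$ read
$$v_{i+1}=\sum_{l\le i}T_{il}v_l\qquad(1\le i<n).$$
The solutions are $v=(\Phi_1z\ \cdots\ \Phi_nz)$, and they satisfy $\mathcal AV(v)=W_n(z)$. For $z\in S_{n,m}$, the last column imposes $m$ independent linear conditions on the last row of $X$. By (3.1), the last rows for which $X\in\mathcal B_n(L)$ form a set of codimension at least
$$\min_{m<d}\Big(m-\big(d-1-(n+2-m)\big)\Big)=n+3-d\ge2.$$

Since $L$ is regular, $D_n(L)\ne0$. If the proposition failed, Lemma 2.3 would apply. But with the first $n-1$ rows fixed, $q$ is zero or a nonconstant form in the last row. It then vanishes in codimension at most $1$, a contradiction. ∎

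**Example 3.3.** Let $d=m+1\ge3$. In the variables $x,y_1,\dots,y_m,z_1,\dots,z_m$ consider
$$L=\begin{pmatrix}1+x&&&y_1\\&\ddots&&\vdots\\&&1+x&y_m\\z_1&\cdots&z_m&1\end{pmatrix}.$$
Here $L(0)=I$ and the coefficients generate $M_d(k)$. So $L$ is regular and indecomposable, and hence an atom.

Let $n\le d-2$, and suppose $(I+X)\xi=0$ with $\xi\ne0$. The $m>n$ vectors $Z_i\xi$ satisfy a nontrivial relation $\sum_i\lambda_iZ_i\xi=0$. Then $(\lambda_1\xi,\dots,\lambda_m\xi,0)$ lies in the kernel of $L(X,Y,Z)$. Therefore the irreducible polynomial $\det(I+X)$ divides $\det L(X,Y,Z)$. The quotient is nonconstant, as it equals $\det(I+X)^{m-1}$ at $Y=Z=0$. Thus $\det L(\Omega^n)$ is reducible for every $n\le d-2$.

## 4. General pencils

Without an invertible scalar value, the Hessenberg argument is not available. We first bound the sizes at which a full pencil is invertible. We then show that a hypersurface in $\mathcal B_n(L)$ forces low rank compressions of $L[Y]^{-1}$, and exclude these with a division algebra of prime degree.

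### 4.1. Invertibility

Let $K$ be the field generated over $k$ by the entries of $\Xi^n$. Let $Z\subseteq K$ be the field of invariants under simultaneous conjugation, and let $\Delta\subseteq M_n(K)$ be the algebra of conjugation-equivariant rational maps $M_n(k)^{g+1}\dashrightarrow M_n(k)$. It contains the $\Xi_j$. By theorems of Amitsur and Procesi, $\Delta$ is a central division algebra of degree $n$ over $Z$, and $\Delta\otimes_ZK=M_n(K)$; see [Sal99, Chapter 14].

**Lemma 4.1.** *Let $\delta_1,\dots,\delta_r\in\Delta^{1\times m}$ with $r\le n$. For general $h\in K^n$, the $K$-linear relations among the row vectors $h^{\rm t}\delta_i$ are spanned by the $Z$-linear relations among the $\delta_i$.*

*Proof.* Let $h$ be a vector of indeterminates, and let $R\subseteq K(h)^r$ be the space of relations. We can assume $R\neq0$. Then the $h^{\rm t}\delta_i$ span a space of dimension $\rho<n$, and the Plücker coordinates of $R$ are given by $\rho\times\rho$ minors. Rescale them to polynomials $\pi_I\in k[\Xi,h]$ without a common factor. These are homogeneous in $h$ of some degree $\rho'\le\rho$.

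The substitution $(\Xi,h^{\rm t})\mapsto(\sigma\Xi\sigma^{-1},h^{\rm t}\sigma^{-1})$ preserves $R$. So it multiplies all the $\pi_I$ by one constant, which is a power of $\det\sigma$. Scalar $\sigma$ show that $n$ divides $\rho'$, so $\rho'=0$.

The ratios of the $\pi_I$ therefore lie in $Z$, and $R$ has a basis in $Z^r$. Each basis vector is a relation among the $\delta_i$. Finally, a general specialization of $h$ in $K^n$ preserves $\rho$. ∎

**Theorem 4.2.** *If $L$ is a full pencil of size $d$, then $\det L(\Omega^n)\neq0$ for all $n\ge d/2$.*

*Proof.* By (2.2) we have to show $D_n(L)\neq0$. We use induction on $d$, the case $d=1$ being clear. Passing to diagonal blocks, we can assume that $L$ is indecomposable.

Suppose $\mathcal K=\ker L[\Xi]\subseteq K^{d\times n}$ is nonzero. Let $V\subseteq K^d$ be spanned by the columns of the elements of $\mathcal K$, and define $V'$ in the same way from the left kernel.

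*Step 1: we can assume $r:=\dim V<n$.* Differentiate $L[\Xi]v=0$ with respect to the $(i,l)$ entry of $\Xi_j$, and pair the result with a left kernel vector $u$. This gives $u_i^{\rm t}A_jv_l=0$. So $V'$ annihilates $\mathcal AV$, and (2.1) yields $\dim V+\dim V'<d\le2n$. Replace $L$ by its transpose if necessary.

*Step 2: $V$ is defined over $Z$.* Since $L[\Xi]\in M_d(\Delta)$, the space $\mathcal K$ is the range of some $C\in\Delta^{d\times m}$. Thus $V^\perp$ is the space of $K$-linear relations among the rows of $C$. It has a basis in $Z^d$, because $\Delta\otimes_ZK=M_n(K)$.

Moreover, for $\varepsilon\in Z^d$ the row $\varepsilon^{\rm t}C\in\Delta^{1\times m}$ is zero or has an invertible entry. Therefore
$$\text{for }\varepsilon\in Z^d,\text{ the map }\mathcal K\ni v\mapsto\varepsilon^{\rm t}v\text{ is zero or has rank }n.\tag{4.1}$$
After permuting coordinates, $V^\perp$ has a basis of vectors $e=(\varphi_1,\dots,\varphi_r,0,\dots,1,\dots,0)$ with $\varphi_i\in Z$, whose last $d-r$ coordinates run through the standard basis.

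*Step 3: $V$ is defined over $k$.* Suppose one such $e$ has a nonconstant entry. Write $\varphi_i=\psi_i^\ell$ with $\psi_i\in Z$, where $\ell=1$ in characteristic $0$, and otherwise $\ell$ is the largest possible power of the characteristic. Then some differential $\mathrm d\psi_i$ is nonzero. Since $\psi_i$ is invariant,
$$\mathrm d\psi_i(X')=\sum_j\operatorname{tr}(\delta_{ij}X'_j)\qquad\text{with }\delta_i=(\delta_{ij})_j\in\Delta^{1\times(g+1)}.$$

Take $h\in K^n$ as in Lemma 4.1. For $w_0,\dots,w_g\in K^n$ put $X'_j=w_jh^{\rm t}$, so that $\mathrm d\psi_i(X')=\sum_jh^{\rm t}\delta_{ij}w_j$. By Lemma 4.1, as the $w_j$ vary, the vectors $(\mathrm d\psi_i(X'))_i$ fill a nonzero subspace of $K^r$ that is defined over $Z$. Choose the $w_j$ so that this vector is a nonzero $s\in Z^r$.

For an indeterminate $t$, the entries of $\Xi+tX'$ are algebraically independent over $k$. So $e(\Xi+tX')$ annihilates the columns of every element of $\ker L[\Xi+tX']$. This kernel contains every $v\in\mathcal K$ with $vh=0$. For such $v$, the coefficient of $t^\ell$ in $e(\Xi+tX')^{\rm t}v=0$ gives
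$$\varepsilon^{\rm t}v=0,\qquad\text{where }\varepsilon=(s_1^\ell,\dots,s_r^\ell,0,\dots,0)\in Z^d.$$

Since $vh\in V$ for all $v\in\mathcal K$, these $v$ form a subspace of codimension at most $r<n$ in $\mathcal K$. By (4.1), $\varepsilon\in V^\perp$. But no nonzero element of $V^\perp$ is supported on the first $r$ coordinates. This contradiction proves Step 3.

*Step 4.* After a constant column operation, $V$ is spanned by the first $r$ standard vectors. So the first $r$ columns of $L$, evaluated at $\Xi^n$, have a nonzero kernel.

On the other hand, by Lemmas 2.2 and 2.4, $L[\Xi^{n'}]$ is invertible for large $n'$. Its first $r$ columns are thus independent over the generic division algebra of degree $n'$, and contain an invertible $r\times r$ submatrix. The corresponding subpencil of $L$ is full, and has size $r<\min(d,n)$. By induction it is invertible at $\Xi^n$, a contradiction. ∎

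### 4.2. Compressions of low rank

For a field $F$, a matrix $G\in M_d(F)\otimes M_m(F)$ and $e,b\in F^d$, write
$$e^{\rm t}Gb=(e^{\rm t}\otimes I)\,G\,(b\otimes I)\in M_m(F).$$

**Proposition 4.3.** *Let $L$ be indecomposable of size $d$. Suppose $n\ge2$, $D_{n-1}(L)\neq0$, $D_n(L)\ne0$ and $\operatorname{codim}\mathcal B_n(L)<2$. Let $F\supseteq k$ be any field, and let $Y\in M_{n-1}(F)^{g+1}$ be such that $L[Y]$ is invertible. Then there are an extension $F'/F$ of degree at most $d$ and subspaces $U,W\subseteq F'^d$ such that*
$$\dim U+\dim W>d,\qquad\operatorname{rk}\big(e^{\rm t}L[Y]^{-1}b\big)<d\quad\text{for all }e\in U,\ b\in W.\tag{4.2}$$

*Proof.* Take $\mathcal H$ and $q$ from Lemma 2.3. Let $X^\flat$ be the tuple of upper left $(n-1)\times(n-1)$ corners of $X$. Since $q$ involves the last row, it does not divide $\det L[X^\flat]$. So $\mathcal H$ has a smooth dense open subset $\mathcal H^\circ$ on which $L[X^\flat]$ is invertible, $L[X]$ has constant rank, and all nonzero kernel vectors are degenerate.

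The set $\mathcal J=\{(X,v):X\in\mathcal H^\circ,\ L[X]v=0\}$ is a vector bundle over $\mathcal H^\circ$. Let $\mathcal J^\circ$ be its open subset where $\operatorname{rk}v$ takes its largest value $r$.

*Step 1: points of $\mathcal J^\circ$.* Let $(X,v)\in\mathcal J^\circ$ have coordinates in an extension field of $k$. Put $U=V(v)^\perp$ and $W=\mathcal AV(v)$. As $v$ is degenerate, (2.1) gives $r<\dim W<d$, so $\dim U+\dim W>d$. We show that (4.2) holds with $X^\flat$ in place of $Y$.

The tangent space of $\mathcal J$ at $(X,v)$ is
$$\{(X',v'):X'\in T_X\mathcal H,\ L[X']v+L[X]v'=0\}.$$
Indeed, it is contained in this space, which has dimension at most $\dim\mathcal J$. The minors of $v$ of size $r+1$ vanish on $\mathcal J$, so their differentials vanish on tangent vectors. This means that $e^{\rm t}v'$ lies in the row space $R$ of $v$, for every $e\in U$ and every tangent vector $(X',v')$.

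By (2.3), the space $\Lambda=\{L[X']v:X'\in T_X\mathcal H\}$ has codimension at most $1$ in the space of $d\times n$ matrices with columns in $W$. Fix $e\in U$ and $b\in W$. For a vector $\zeta$ of length $n-1$, let
$$v'=\big(\,L[X^\flat]^{-1}(b\zeta^{\rm t})\ \ \ 0\,\big),$$
where the last column is zero. The first $n-1$ columns of $L[X]v'$ form the matrix $b\zeta^{\rm t}$, so they lie in $W$. Hence $L[X]v'\in\Lambda$ for all $\zeta$ in a subspace of codimension at most $(d-\dim W)+1\le d-r$.

For these $\zeta$, the matrix $v'$ is part of a tangent vector, so $e^{\rm t}v'\in R$. The last entry of $e^{\rm t}v'$ is zero, while the last column of $v$ is nonzero because $L[X^\flat]$ is invertible. Thus $e^{\rm t}v'$ lies in a fixed subspace of dimension $r-1$. Since the first $n-1$ entries of $e^{\rm t}v'$ are those of $(e^{\rm t}L[X^\flat]^{-1}b)\zeta$, we obtain
$$\operatorname{rk}\big(e^{\rm t}L[X^\flat]^{-1}b\big)\le(d-r)+(r-1)<d.$$

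*Step 2: specialization to $Y$.* Choose an entry $\tau$ of the last row that occurs in $q$. Let $X^\flat=Y+T$, where the entries of $T$ and all remaining entries of $X$ other than $\tau$ are independent indeterminates over $F$. Let $E$ be the field they generate over $F$.

Take for $\tau$ a root of $q(X)=0$, and let $E'=E(\tau)$. Then $[E':E]\le d$, and $X$ is a generic point of $\mathcal H$ over $k$. Since $E'$ is infinite, there is $v$ over $E'$ with $(X,v)\in\mathcal J^\circ$. Step 1 provides subspaces $U,W\subseteq E'^d$.

The lexicographic monomial valuation on $E$ has residue field $F$, and all the indeterminates have positive value. Extend it to $E'$, with valuation ring $\mathcal O$ and residue field $F'$. Then $[F':F]\le[E':E]\le d$.

The tuple $X^\flat$ reduces to $Y$. So $L[X^\flat]^{-1}$ has entries in $\mathcal O$ and reduces to $L[Y]^{-1}$. The modules $U\cap\mathcal O^d$ and $W\cap\mathcal O^d$ are direct summands of $\mathcal O^d$, so they reduce to subspaces of $F'^d$ of the same dimensions. Ranks do not increase under reduction, and (4.2) follows. ∎

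### 4.3. Division algebras of prime degree

We use the $p$-incompressibility of Severi–Brauer varieties, in the following form.

**Theorem 4.4** (Karpenko; see [Kar13, Corollaries 2.22 and 2.24]). *Let $\Delta$ be a central division algebra of prime degree $p$ over a field $Z$, and let $S$ be its Severi–Brauer variety. If $F'$ is a finite extension of $Z(S)$ of degree prime to $p$, then every $Z$-morphism $\operatorname{Spec}F'\to S$ is dominant.*

Recall that $\dim S=p-1$, and that $S$ has a point over $Z'\supseteq Z$ exactly when $Z'$ splits $\Delta$. So the theorem says that a field $Z\subseteq Z'\subseteq F'$ splitting $\Delta$ has transcendence degree $p-1$ over $Z$.

**Proposition 4.5.** *Let $L$ be indecomposable of size $d$. Then $\operatorname{codim}\mathcal B_n(L)\ge2$ if $n=p+1$ or $n\ge p+1+d/2$ for a prime $p>d$. The same holds for every $n\ge2d$.*

*Proof.* Write $n-1=p+m$ with $m=0$ or $m\ge d/2$, and suppose the conclusion fails. By Theorem 4.2, the polynomials $D_p(L)$, $D_{n-1}(L)$ and $D_n(L)$ are nonzero, and there is $Y_2\in M_m(k)^{g+1}$ with $L[Y_2]$ invertible. For $m=0$ we omit $Y_2$.

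Let $\Delta$ be the generic division algebra of degree $p$, with center $Z$ and Severi–Brauer variety $S$, and put $F=Z(S)$. Fix an isomorphism $\Delta\otimes_ZF\cong M_p(F)$, and let $Y_1$ be the image of $\Xi^p$. Then $L[Y_1]^{-1}$ is the image of $G=L[\Xi^p]^{-1}\in M_d(\Delta)$.

Apply Proposition 4.3 to $Y=Y_1\oplus Y_2$. For all $e\in U$ and $b\in W$, the element
$$e^{\rm t}Gb\in\Delta\otimes_ZF'\cong M_p(F')$$
has rank less than $d<p$. These elements are not all zero. Otherwise the invertible matrix $G$ would map $W\otimes F'^p$ into $U^\perp\otimes F'^p$, although $\dim U^\perp<\dim W$.

By bilinearity, $e^{\rm t}Gb\ne0$ for some members $e,b$ of the reduced echelon bases of $U,W$. The number of their coordinates outside $\{0,1\}$ is at most
$$(d-\dim U)+(d-\dim W)\le d-1.$$
So the field $Z'\subseteq F'$ generated over $Z$ by these coordinates has transcendence degree at most $d-1<p-1$.

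The algebra $\Delta\otimes_ZZ'$ contains the nonzero non-invertible element $e^{\rm t}Gb$. Its degree is prime, so it is split. As $[F':F]\le d<p$, this contradicts Theorem 4.4.

Now let $n\ge2d$. If $d\le7$, then $n>d^2/4$ and Lemma 2.4 applies. If $d\ge8$, it suffices to find a prime with $d<p\le\lfloor3d/2\rfloor-1$. For $8\le d\le24$, one of $11,13,17,19,23,29$ works. For $d\ge25$, there is a prime between $d$ and $6d/5$ by [Nag52]. ∎

## 5. Irreducibility and Nullstellensätze

We now return to matrix polynomials and prove the remaining results from the introduction.

### 5.1. Irreducibility

**Theorem 5.1.** *Let $f$ be a full matrix polynomial with a linearization of size $d$. Suppose $n\ge1$ satisfies one of the following:*

*(a) $n\ge 2d$;*

*(b) $n=p+1$ or $n\ge p+1+d/2$, for some prime $p>d$;*

*(c) $n\ge d-1$, and $f$ is regular.*

*Then every atomic factor of $f$ has irreducible determinant at $\Omega^n$. In particular, $f$ is an atom if and only if $\det f(\Omega^n)$ is irreducible.*

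*Proof.* The conditions persist when $d$ decreases. By Lemma 2.1, it suffices to treat a nonconstant indecomposable pencil $L$. Propositions 3.2 and 4.5 and Lemma 2.2 show that $D_n(L)$ is irreducible.

It is not a scalar multiple of $\det\Xi_0$: this follows from the degree if $L$ has size at least $2$, and from nonconstancy if $L$ has size $1$. So $D_n(L)$ stays prime after $\det\Xi_0$ is inverted. By (2.2), the automorphism $\Xi_j\mapsto\Xi_0\Xi_j$ $(j\ge1)$ of this localization takes $D_n(L)$ to a unit times $\det L(\Xi_1,\dots,\Xi_g)$. Hence $\det L(\Omega^n)$ is irreducible.

The last claim follows because $\det f(\Omega^n)$ is the product of the determinants of the atomic factors of $f$, up to a scalar. ∎

### 5.2. Nullstellensätze at one size

The next statement is a one-size form of the Linear Gleichstellensatz [HKV22, Theorem 2.11]. We read off the pencil from the gradient of its determinant.

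**Proposition 5.2.** *Let $L,M$ be indecomposable pencils of size at most $d$. Let $n\ge2d$, or $n\ge d$ if both are regular. If $D_n(L)$ and $D_n(M)$ are proportional, then $L,M$ have the same size and $M=PLQ$ for constant invertible $P,Q$.*

*Proof.* The sizes agree by degree, so assume both equal $d$. Let $B_j$ be the coefficients of $M$, and let $X$ be a general zero of $D_n(L)$.

Apply Lemma 2.2 to $L$, $M$ and their transposes. The left and right kernels of $L[X]$ are spanned by matrices $u,v$ of rank $d$, and those of $M[X]$ by matrices $\tilde u,\tilde v$ of rank $d$. Comparing the differentials (2.4) and rescaling $u$, we get
$$u^{\rm t}A_jv=\tilde u^{\rm t}B_j\tilde v\qquad(0\le j\le g).$$
Since $\tilde u$ and $\tilde v$ have right inverses, $B_j=PA_jQ$ for some $P,Q\in M_d(k)$ independent of $j$. Both are invertible because $D_n(M)\ne0$. ∎

**Theorem 5.3** (Singulärstellensatz). *Let $f,h$ be full matrix polynomials with linearizations of size at most $d$. Fix $n\ge2d$, or $n\ge d$ if $f$ and $h$ are regular. Then $\mathscr Z_n(f)\subseteq\mathscr Z_n(h)$ if and only if every atomic factor of $f$ is stably associated to an atomic factor of $h$.*

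*Proof.* $(\Leftarrow)$ Stably associated matrices have the same free locus.

$(\Rightarrow)$ Let $L$ be the pencil attached by Lemma 2.1 to an atomic factor of $f$. By Theorem 5.1 and Hilbert's Nullstellensatz, $\det L(\Omega^n)$ is proportional to $\det M(\Omega^n)$, where $M$ is the pencil attached to some atomic factor of $h$.

By (2.2), the polynomials $D_n(L)$ and $D_n(M)$ agree up to a scalar and a power of $\det\Xi_0$. Both are irreducible and neither is a multiple of $\det\Xi_0$, so they are proportional. Proposition 5.2 gives $M=PLQ$, and so the two atomic factors are stably associated. ∎

### 5.3. Separating semi-invariants

Let $\mathrm{SL}_d(k)\times\mathrm{SL}_d(k)$ act on $M_d(k)^{g+1}$ by left and right multiplication. In every characteristic, the ring of invariants is spanned by the constants and the functions $A\mapsto\det\sum_jA_j\otimes X_j$, with $X$ of arbitrary size [DW00, DZ01]; see also [DM17, Theorem 1.4].

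**Corollary 5.4.** *If two tuples in $M_d(k)^{g+1}$ are distinguished by some invariant, then they are distinguished by an invariant of degree $2d^2$ or $d(2d+1)$.*

*Proof.* View the tuples as pencils $L,M$, and assume $D_n(L)=D_n(M)$ for $n=2d$ and $n=2d+1$. We have to show this for all $n$.

If one pencil is not full, then neither is, by Theorem 4.2, and all the $D_n$ vanish. Otherwise bring both to block triangular form with indecomposable diagonal blocks. By Proposition 4.5 and Lemma 2.2, these blocks give the prime factorizations of $D_{2d}(L)$ and $D_{2d}(M)$.

By Proposition 5.2, the blocks can be paired so that they agree up to constant row and column operations. Hence there is $\gamma\in k\setminus\{0\}$ with $D_n(M)=\gamma^nD_n(L)$ for all $n$. Finally, $\gamma^{2d}=\gamma^{2d+1}=1$, so $\gamma=1$. ∎
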